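# Spatial populations before fixation or extinction: quasi-stationarity for reaction–diffusion equations with demographic noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider reaction–diffusion equations on the circle driven by Wright–Fisher or branching white noise, together with superprocesses with competition on a torus of any dimension. All these processes are absorbed in finite time. We prove that each has exactly one quasi-stationary distribution. The law conditioned on non-absorption converges to it exponentially fast in total variation, uniformly over all initial laws. The reaction term only has to be measurable and to obey growth bounds, so it may be bistable, non-local or space-dependent. To our knowledge, the only nonlinear case treated before is the Fisher–KPP reaction with Wright–Fisher noise, where a dual process gave weak convergence. The proof carries Velleret's "absorption with failures" over to these equations. Its main ingredient is a Harnack inequality, valid outside an event of small probability, which comes from the finiteness of the number of ancestors.

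**Keywords:** quasi-stationary distribution, Wright–Fisher noise, superprocess with competition, Harnack inequality, fixation time.

## 1 Introduction

### 1.1 Eco-evolutionary motivations

Two alleles that share a bounded habitat cannot coexist forever, since random reproduction eventually fixes one of them. For the same reason, a population regulated by competition eventually dies out. This can take very long, and what is observed meanwhile is the process conditioned on not being absorbed. Does its law settle to an equilibrium, called a quasi-stationary distribution (QSD)? Is that equilibrium unique? How fast is the initial state forgotten?

For well-mixed populations the answers are known. In continuous space the state is a function or a measure, and the noise vanishes wherever a type is locally absent. The usual elliptic tools are then unavailable. Fan and Tough [11] solved the problem of existence and uniqueness for the stochastic Fisher–KPP equation on the circle, using a dual particle system attached to that reaction term. To our knowledge the problem has remained open for general selection, including the bistable case, and for the logistic equations with branching noise. We settle it in these cases and obtain a uniform exponential rate in total variation.

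The results are stated and compared with earlier work in Section 2. Section 3 constructs the processes. Section 4 reduces the main theorem to three properties, which are proved in Sections 5 to 8.

### 1.2 The stochastic models

Let $\mathbb T=\mathbb R/\mathbb Z$, let $\gamma>0$, and let $\dot W$ be a space-time white noise. The first model describes an allele frequency and has state space $E=C(\mathbb T,[0,1])$:
$$\partial_tU=\tfrac12\Delta U+b(x,U_t)+\sqrt{\gamma U(1-U)}\,\dot W. \tag{W}$$
The second describes a population density and has state space $E=C(\mathbb T,\mathbb R_+)$:
$$\partial_tU=\tfrac12\Delta U+r(x,U_t)\,U+\sqrt{\gamma U}\,\dot W. \tag{B}$$
In the third, $E$ is the space of finite measures on $\mathbb T^d$, $d\ge1$, with the weak topology. For every smooth $f$,
$$\langle U_t,f\rangle-\int_0^t\langle U_s,\tfrac12\Delta f+r(\cdot,U_s)f\rangle\,ds \tag{S}$$
is required to be a continuous local martingale with bracket $\gamma\int_0^t\langle U_s,f^2\rangle ds$.

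The coefficients $b(x,u)$ and $r(x,u)$ are Borel functions of the position $x$ and of the whole state $u\in E$. Solutions are weak solutions with continuous paths in $E$.

The absorbing states are the constants $0$ and $1$ in (W), and $0$ in (B) and (S). We write $\tau$ for their hitting time and $E^*$ for the set of all other states.

### 1.3 Elementary notations

The total mass of $u$ is $M(u)$, and $M_t:=M(U_t)$. The distance to absorption is measured by
$$m(u):=M(u)\wedge(1-M(u))\ \text{ in (W)},\qquad m(u):=M(u)\ \text{ in (B) and (S)}.$$
In (W) and (B), $\|u\|_p$ is the $L^p$ norm. In (S), both $\|u\|_2$ and $\|u\|_4$ stand for $M(u)$. The sets
$$\mathcal D_\ell:=\{u\in E:\ m(u)\ge1/\ell,\ \|u\|_4\le\ell\}$$
increase to $E^*$.

We write $P_t(u,\cdot)$ for the law on $E$ of $U_t$ under $\mathbb P_u$. A superscript $0$ refers to the *neutral* model, where $b=0$ or $r=0$. The heat kernel on the torus is $p_t$, and $\|\mu-\mu'\|_{TV}:=\sup_A|\mu(A)-\mu'(A)|$. Constants $c,C$ may change from line to line.

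## 2 Exponential convergence to the QSD

### 2.1 Hypotheses

We assume throughout that there are $K,\kappa>0$ such that, for all $x$ and $u$:

- **[H1]** In (W), $|b(x,u)|\le K\sqrt{u(x)(1-u(x))}$.
- **[H2]** In (B), $-K(1+u(x)+M(u))\le r(x,u)\le K$. In (S), $-K(1+M(u))\le r(x,u)\le K$.
- **[H3]** In (B) and (S), $\langle u,r(\cdot,u)\rangle\le KM(u)-\kappa M(u)^2$.

**Remarks.**

⋆ [H1] covers $b=u(1-u)s(x,u)$ for every bounded Borel $s$. Examples are the Fisher–KPP and Allen–Cahn reactions, clines, and non-local frequency dependence.

⋆ [H2] and [H3] hold for $r=\theta-u(x)$, which is the equation of Mueller and Tribe [17].

⋆ They also hold for $r=\theta(x)-\int c(x,y)u(dy)$, where $\theta$ is bounded and $c\ge0$ is continuous and positive on the diagonal. To check [H3], cut the torus into finitely many small cells and apply the Cauchy–Schwarz inequality to their masses. Such superprocesses arise as limits of individual-based models of adaptation [4].

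⋆ [H3] cannot simply be removed, since subcritical superprocesses without competition have infinitely many QSDs [14].

### 2.2 Statement of the main theorems

**Proposition 2.1.** *In each model and for each $u\in E$ there is a solution started from $u$, and it is unique in law. These laws $\mathbb P_u$ form a strong Markov family, and $\mathbb P_u$ is equivalent to $\mathbb P^0_u$ on every bounded time interval.*

A QSD is a probability $\alpha$ on $E^*$ such that $\mathbb P_\alpha(U_t\in\cdot\mid t<\tau)=\alpha$ for all $t$.

**Theorem 2.2.** *Each of the models (W), (B), (S) has a unique QSD $\alpha$. There are $C,\rho>0$ such that, for every probability $\mu$ on $E^*$ and every $t\ge0$,*
$$\big\|\mathbb P_\mu(U_t\in\cdot\mid t<\tau)-\alpha\big\|_{TV}\le Ce^{-\rho t}. \tag{2.1}$$
*Moreover, there are $\lambda>0$ and a bounded function $h>0$ on $E^*$, with $\alpha(h)=1$, such that for all $u\in E^*$ and $t\ge0$,*
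$$\Big|\frac{h(u)e^{-\lambda t}}{\mathbb P_u(t<\tau)}-1\Big|\le Ce^{-\rho t}. \tag{2.2}$$

**Theorem 2.3.** *For $u\in E^*$ and every event $A$ determined by a bounded time interval, the limit $\mathbb Q_u(A):=\lim_{t\to\infty}\mathbb P_u(A\mid t<\tau)$ exists. It defines a Markov process, the Q-process. Its law converges to its unique invariant probability $h\alpha$ exponentially fast in total variation, uniformly in $u$.*

Both theorems rest on the following regularity result.

**Theorem 2.4 (Harnack inequality with failures).** *Let $t>0$ and $\ell\ge1$.*

*(i) For every $\varepsilon>0$ there is $C$ such that, for all Borel $A\subset E$, all $u\in E$ with $\|u\|_4\le\ell$ and all $v\in\mathcal D_\ell$,*
$$P_t(u,A)\le C\,P_t(v,A)+\varepsilon. \tag{2.3}$$
*In particular, the laws $P_t(u,\cdot)$, $u\in E^*$, are mutually equivalent.*

*(ii) In (W) and (B) there is $C$ such that, whenever $\|u\|_4,\|v\|_4\le\ell$,*
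$$\|P_t(u,\cdot)-P_t(v,\cdot)\|_{TV}\le C\|u-v\|_1^{1/3}.$$
*In particular, these two equations are strong Feller.*

**Corollary 2.5.** *In (W), let $\lambda(s)$ be the rate $\lambda$ associated with the reaction $s\,b$. Then $s\mapsto\lambda(s)$ is real-analytic on $\mathbb R$.*

### 2.3 Eco-evolutionary implications

The bound (2.1) has no prefactor depending on the initial state. An arbitrarily rare mutant, conditioned on being neither lost nor fixed, therefore reaches equilibrium within the same time as an established polymorphism. By (2.2), the initial state affects the tail of the absorption time only through the factor $h$. By Corollary 2.5, the fixation rate has no sharp transition as the strength of selection varies.

Our constants are not explicit, and we do not compare $\lambda$ with $\rho$. The compactness of the habitat and the exact form of the noise are both used.

### 2.4 Quasi-ergodicity of related models

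The logistic Feller diffusion is treated in [3], and finite systems of such diffusions in [6]. QSDs for trait-structured populations of finitely many individuals are studied in [7] and [5].

In infinite dimension, there are results for Muller's ratchet [15], for reaction–diffusion equations with additive noise killed on leaving a domain [1], and for superprocesses without interaction [14].

The closest work is [11], which concerns (W) with $b=\beta u(1-u)$ and constant $\beta$. It proves existence and uniqueness of the QSD, weak convergence from each initial law, and the leading asymptotics of $\mathbb P(t<\tau)$. For that equation, the new conclusions here are the uniform rate in total variation, the error term in (2.2), Theorem 2.4 and Corollary 2.5. For (B) and (S), we know of no earlier proof that a QSD exists.

### 2.5 The mathematical perspective on quasi-stationarity

The strategy comes from Velleret [20, 21]. To compare survival from two initial states, it suffices to dominate *most* trajectories from the first by trajectories from the second. The exceptional trajectories, called failures, must have probability small compared with survival over the same period, and the comparison is then iterated. In [20] this is combined with a Girsanov transform that removes the coupling between the components, and with estimates on the escape from extreme states.

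In [20] the domination is produced by a diffusing coordinate and by jumps with a density. Here it is produced by genealogy. In the neutral models, the population at a positive time descends from finitely many ancestors, and the initial state acts only through them. A failure is mainly the event that the ancestors are too numerous. Dawson's form of the Girsanov transform [8], used for Wright–Fisher noise in [16], then restores the reaction term at the cost of further failures.

Several ingredients are borrowed.

- The representation of the neutral equation (W) by labelled coalescing particles is due to Hobson and Tribe [12]. A non-spatial precursor is [9].
- The finiteness of the number of ancestors is studied in [12] and [2]. We prove the bound that we need.
- Absolute continuity for neutral superprocesses goes back to Evans and Perkins [10]. We need a uniform version.
- The dyadic argument of Section 6 is modelled on Lawler's separation lemma [13].

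## 3 Proof of Proposition 2.1

The neutral models are well posed and strong Markov. We refer to [19, 12] for (W), and to [18, Chapters II and III] for (B) and (S).

### 3.1 Moment bounds

**Lemma 3.1.** *Consider a solution of (B) or (S) started from $u$, where $r$ may be replaced by any locally bounded predictable field bounded above by $K$. Put $M=M(u)$. For $0<t\le T$, with $C$ depending only on $T,K,\gamma$:*
$$\mathbb EM_t\le CM,\qquad \mathbb E\|U_t\|_2^2\le C(M+M^2t^{-1/2}), \tag{3.1}$$
$$\mathbb E\|U_t\|_4^4\le C\big(M+M^2+\|u\|_4^4\wedge(M^4t^{-3/2})\big). \tag{3.2}$$

*Proof.* The process $e^{-Kt}M_t$ is a non-negative local supermartingale, which gives the first bound. In (B), the mild form of the equation and $r\le K$ give
$$0\le U_t\le e^{Kt}p_t*u+Z_t,\qquad Z_t(x):=\int_0^t\!\!\int e^{K(t-s)}p_{t-s}(x-y)\sqrt{\gamma U_s(y)}\,W(ds,dy).$$
We have $\|p_t\|_2^2\le Ct^{-1/2}$ and $\|p_t\|_4^4\le Ct^{-3/2}$. Hence
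$$\mathbb E\|Z_t\|_2^2\le C\int_0^t(t-s)^{-1/2}\,\mathbb EM_s\,ds\le CM,$$
and Young's inequality completes the proof of (3.1). By the Burkholder and Cauchy–Schwarz inequalities,
$$\mathbb E\|Z_t\|_4^4\le C\int_0^t(t-s)^{-1/2}\,\mathbb E\|U_s\|_2^2\,ds\le C(M+M^2).$$
Young's inequality now gives (3.2).

In (S) we have $0\le M_t\le e^{Kt}M+Z_t$, where $Z_t$ is a stochastic integral with bracket at most $C\int_0^tM_s\,ds$. The same computation gives $\mathbb EM_t^2\le C(M+M^2)$ and $\mathbb EM_t^4\le C(M+M^2+M^4)$, which imply the claims. ∎

### 3.2 Construction of the change of probability

Under $\mathbb P^0_u$, let $G$ be the stochastic integral, against the martingale measure of $U$, of $b/(\gamma U(1-U))$ in (W) and of $r/\gamma$ in (B) and (S). Here $0/0:=0$. Put $H:=\langle G\rangle$ and $D:=\exp(G-H/2)$. By [H1] and [H2],
$$\frac{dH_t}{dt}\le \frac{K^2}{\gamma}\ \text{ in (W)},\qquad \frac{dH_t}{dt}=\frac{\langle U_t,r(\cdot,U_t)^2\rangle}{\gamma}\le C(1+\|U_t\|_4^4)\ \text{ in (B), (S)}. \tag{3.3}$$

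**Step 1: existence.** Let $\sigma_n:=\inf\{t:H_t\ge n\}$. By Girsanov's theorem, under $D_{T\wedge\sigma_n}\mathbb P^0_u$ the process solves the equation with the reaction switched off at time $\sigma_n$. By (3.3) and (3.2), the mean of $H_T$ under this law is bounded uniformly in $n$. Thus $\mathbb E^0_u[D_T;\sigma_n>T]\to1$, and $D$ is a positive martingale. The law $\mathbb P_u$ with density $D_T$ on $[0,T]$ is a solution.

**Step 2: uniqueness.** Along any solution $H$ is finite, because the paths are continuous in $E$. The inverse change of measure, stopped at $\sigma_n$, turns the solution into a neutral one up to $\sigma_n$. Its law therefore agrees with $\mathbb P_u$ up to $\sigma_n$, and $\sigma_n\to\infty$.

Finally, $D$ is a multiplicative functional, so the strong Markov property is inherited from the neutral model. ∎

**Lemma 3.2.** *Given $T,\ell,\varepsilon>0$, there is $C$ such that, for $\|u\|_4\le\ell$ and every event $A$ determined by $[0,T]$,*
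$$\mathbb P_u(A)\le C\,\mathbb P^0_u(A)+\varepsilon,\qquad \mathbb P^0_u(A)\le C\,\mathbb P_u(A)+\varepsilon.$$
*Also, $\|P_\delta(u,\cdot)-P^0_\delta(u,\cdot)\|_{TV}\le C_\ell\sqrt\delta$ for $\delta\le1$.*

*Proof.* By (3.2) and (3.3), $H_t$ has mean at most $Ct$ under both laws, for $t\le T$. Under $\mathbb P_u$, the process $G-H$ is a martingale with bracket $H$. Hence $|\log D_T|$ has bounded mean under both laws. Splitting $A$ according to whether $|\log D_T|\le R$ gives both inequalities, with constant $e^R$ and error $O(1/R)$. The last claim is Pinsker's inequality, since the relative entropy on $[0,\delta]$ is $\mathbb E^0_uH_\delta/2\le C\delta$. ∎

## 4 Main properties leading to the proof of Theorem 2.2

### 4.1 General criteria

We use the following result of Champagnat and Villemonais [5, Sections 1–3]. The absorbing states are merged into one cemetery point.

**Theorem 4.1.** *Assume that $\mathbb P_u(\tau<\infty)=1$ and $\mathbb P_u(t<\tau)>0$ for all $u\in E^*$ and $t\ge0$. Assume also that there are a probability $\nu$ on $E^*$ and $t_0,c_1,c_2>0$ such that, for all $u\in E^*$ and $t\ge0$,*
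$$\mathbb P_u(U_{t_0}\in\cdot\mid t_0<\tau)\ge c_1\nu, \tag{A1}$$
$$\mathbb P_\nu(t<\tau)\ge c_2\,\mathbb P_u(t<\tau). \tag{A2}$$
*Then there is a unique QSD $\alpha$, the bound (2.1) holds, and $\mathbb P_\alpha(t<\tau)=e^{-\lambda t}$ for some $\lambda>0$. The functions $h_t(u):=e^{\lambda t}\mathbb P_u(t<\tau)$ converge uniformly to a positive bounded function $h$ with $\alpha(h)=1$. The conclusions of Theorem 2.3 hold.*

### 4.2 Escape, mixing and absorption

**Theorem 4.2 (escape from the transitory domain).**

*(a) $\sup_{u\in E}\sup_{s\ge2}\mathbb P_u(\|U_s\|_4>\ell)\to0$ as $\ell\to\infty$.*

*(b) There are $\ell_0$ and $c>0$ such that $\mathbb P_u(U_3\in\mathcal D_{\ell_0})\ge c\,\mathbb P_u(1<\tau)$ for all $u\in E^*$.*

*(c) For all $u\in E^*$ and $t\ge0$, we have $\mathbb P_u(t<\tau)>0$ and $\mathbb P_u(\tau<\infty)=1$.*

**Theorem 4.3 (mixing).** *There are a probability $\nu$ carried by $\mathcal D_{\ell_0}$ and $c_0>0$ such that $P_6(u,\cdot)\ge c_0\nu$ for all $u\in\mathcal D_{\ell_0}$.*

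**Theorem 4.4 (absorption with failures).** *This probability $\nu$ satisfies (A2).*

### 4.3 Proof of Theorems 2.2 and 2.3 and of Corollary 2.5

By Theorems 4.2(b) and 4.3,
$$P_9(u,\cdot)\ge c\,c_0\,\mathbb P_u(1<\tau)\,\nu\ge c\,c_0\,\mathbb P_u(9<\tau)\,\nu.$$
This is (A1) with $t_0=9$. With Theorems 4.2(c) and 4.4, Theorem 4.1 applies, and only (2.2) is left to prove.

By (A1) and quasi-stationarity, $\alpha\ge c_1\nu$. So (A2) gives $h_s\le1/(c_1c_2)$ for all $s$. Since $\alpha(h_s)=1$, the bound (2.1) yields
$$\frac{h_{t+s}(u)}{h_t(u)}=\mathbb E_u[h_s(U_t)\mid t<\tau]=1+O(e^{-\rho t}),$$
uniformly in $u$ and $s$. Letting $s\to\infty$ gives (2.2). ∎

For the corollary, consider the operators on bounded Borel functions on $E^*$ defined by
$$L_sf(u):=\mathbb E^0_u\big[f(U_1)\,e^{sG_1-s^2H_1/2};\ 1<\tau\big],\qquad s\in\mathbb C.$$
Since $H_1\le K^2/\gamma$, each exponential moment of $|G_1|$ is bounded uniformly in $u$. So $s\mapsto L_s$ is entire in operator norm.

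For real $s$, Theorem 2.2 applied to $s\,b$ shows that $e^{\lambda(s)n}L_s^n$ converges in norm, at an exponential rate, to a projection of rank one. Thus $e^{-\lambda(s)}$ is an algebraically simple eigenvalue, and the rest of the spectrum lies in a smaller disc. Analytic perturbation of a simple isolated eigenvalue gives the claim. ∎

## 5 Ancestors and the Harnack inequality

We first treat the neutral models.

**Proposition 5.1.**

*(a) Theorem 2.4(i) holds for $P^0_t$.*

*(b) In (W) and (B), $\|P^0_t(u,\cdot)-P^0_t(v,\cdot)\|_{TV}\le(1+C/t)\|u-v\|_1$.*

*(c) In (W), $\mathbb P^0_u(t<\tau)\le(1+C/t)\,m(u)$.*

### 5.1 Wright–Fisher noise

Start $n$ labelled particles at $x_1,\dots,x_n\in\mathbb T$. They form blocks, which are initially singletons. Blocks move as independent Brownian motions. Two blocks at positions $\xi,\xi'$ merge at rate $\gamma\,dL_t$, where $L_t=\int_0^t\delta_0(\xi_s-\xi'_s)ds$ is their intersection local time. Let $N_t$ be the number of blocks and $\xi^1_t,\dots,\xi^{N_t}_t$ their positions.

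The system is consistent: the blocks that meet a given set of labels evolve as the system started from that set. Shiga's duality [19, 12] states that
$$\mathbb E^0_u\prod_{i\le n}U_t(x_i)=\mathbb E\prod_{j\le N_t}u(\xi^j_t). \tag{5.1}$$

**Step 1: the number of ancestors.** We show that, uniformly in $n$ and in the starting points,
$$\mathbb EN_t\le1+C/t. \tag{5.2}$$

Consider a configuration of $N\ge2$ blocks, and form $\lfloor N/2\rfloor$ disjoint pairs of neighbours. Their gaps sum to at most $1$, so at least $N/6$ pairs have a gap of at most $6/N$.

By Brownian scaling, two particles at such a distance accumulate local time at least $1/N$ within time $N^{-2}$ with probability bounded below. By consistency, each of these pairs therefore merges within time $N^{-2}$ with probability at least $c/N$. Let $J$ be the number of the chosen pairs that do so, and let $N'$ be the number of blocks after time $N^{-2}$. Then
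$$\mathbb EJ\ge c':=c/6,\qquad J\le N/2,\qquad N'\le N-J.$$

Fix an integer $k\ge1$ and put $\varphi(N):=1/\max(N,k/2)$. For $N>k$,
$$\mathbb E\varphi(N')-\varphi(N)\ge\mathbb EJ/N^2\ge c'N^{-2}.$$
Repeat such steps, each lasting the inverse square of the current number of blocks, until at most $k$ blocks remain. Since $0\le\varphi\le2/k$, the total duration has mean at most $2/(c'k)$.

So from any configuration, more than $k$ blocks remain after time $4/(c'k)$ with probability at most $1/2$. The Markov property gives $\mathbb P(N_t>k)\le2^{-\lfloor c'kt/4\rfloor}$. Summing over $k$ proves (5.2).

**Step 2: sampling.** Let $(x_i)_{i\ge1}$ be independent and uniform on $\mathbb T$, and independent of $U$. Given these points and $U_t$, let the $\eta_i$ be independent Bernoulli variables with parameters $U_t(x_i)$.

Under $\mathbb P^0_u$, the sample $(x_i,\eta_i)_{i\le n}$ has the following description. Run the particle system from $x_1,\dots,x_n$ for time $t$. Give the blocks independent Bernoulli marks with parameters $u(\xi^j_t)$. Let each label inherit the mark of its block.

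Indeed, by (5.1) and consistency, both descriptions give the same conditional probability, given the points, to $\{\eta_i=1\text{ for all }i\in I\}$, for every $I\subset\{1,\dots,n\}$. These probabilities determine the law.

Suppose that the laws $Q_u,Q_v$ of two samples satisfy $Q_u(A)\le CQ_v(A)+\varepsilon$ for all events $A$ depending on finitely many terms. By approximation under $Q_u+Q_v$, the inequality extends to all events of the infinite sample. By the law of large numbers, $U_t$ is almost surely a fixed Borel function of that sample. The inequality therefore passes to $P^0_t(u,\cdot)$ and $P^0_t(v,\cdot)$.

**Step 3: proof of (b) and (c).** With uniform starting points, the system is invariant under rotations. Hence
$$\mathbb E\sum_{j\le N_t}f(\xi^j_t)=\mathbb EN_t\int f\,dx .$$
The marks for $u$ and $v$ can thus be coupled so that they all agree except with probability at most $\mathbb EN_t\,\|u-v\|_1$. With (5.2) and Step 2, this proves (b). Taking $v=0$ and then $v=1$ in (b) proves (c).

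**Step 4: proof of (a).** Put $s=t/2$. For $y\in\mathbb T^k$ and $e\in\{0,1\}^k$, let $q_v(y,e)$ be the probability that the labels receive the marks $e$, when the system is run from $y$ for time $s$ and marked using $v$.

Let $Y^1,\dots,Y^k$ be independent Brownian motions started from $y$, with intersection local times $L^{ij}$. Put $\phi_i=v$ if $e_i=1$ and $\phi_i=1-v$ otherwise. Keeping only the event that no merger occurs,
$$q_v(y,e)\ge\mathbb E\Big[\exp\Big(-\gamma\sum_{i<j}L^{ij}_s\Big)\prod_i\phi_i(Y^i_s)\Big].$$
For $v\in\mathcal D_\ell$ we have $\mathbb E\phi_i(Y^i_s)\ge\beta:=\ell^{-1}\min p_s$. Also $\mathbb EL^{ij}_s\le\int_0^sp_{2s'}(0)\,ds'=:C_s$.

Under the probability with density proportional to $\prod_i\phi_i(Y^i_s)$, each $L^{ij}_s$ has mean at most $C_s/\beta^2$. Jensen's inequality gives
$$q_v(y,e)\ge q_k:=\beta^k\exp(-\gamma k^2C_s/\beta^2).$$
The sequence $q_k$ is positive and non-increasing.

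Now condition the system of Step 2 on its history up to time $s$. The law of this history does not depend on the initial state. The sample is determined by the history and by the marks that the $N_s$ blocks eventually inherit. These marks have conditional law $q_u(\xi_s,\cdot)$ when the initial state is $u$. On $\{N_s\le k\}$,
$$q_u(\xi_s,\cdot)\le1\le q_v(\xi_s,\cdot)/q_k.$$
By (5.2), for every $n$,
$$Q_u(A)\le q_k^{-1}Q_v(A)+(1+C/s)/k.$$
Taking $k$ large and applying Step 2 proves (a). ∎

### 5.2 Branching noise

In (B) we identify $u$ with the measure $u(x)dx$. We recall the cluster representation of super-Brownian motion [18, Sections II.5 and II.7].

For continuous $f\ge0$, let $V_tf$ solve $\partial_tV=\frac12\Delta V-\frac\gamma2V^2$ with $V_0=f$. Then $\mathbb E^0_ue^{-\langle U_t,f\rangle}=e^{-\langle u,V_tf\rangle}$. There are measures $R_t(x,\cdot)$ on the non-zero finite measures, of total mass $2/(\gamma t)$, such that
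$$V_tf(x)=\int(1-e^{-\langle\omega,f\rangle})\,R_t(x,d\omega).$$
Thus $U_t$ is the sum of the atoms of a Poisson process with intensity $\Lambda_u:=\int u(dx)R_t(x,\cdot)$. Coupling the processes for $u$ and $v$ through the one for $u\wedge v$ proves (b).

**Step 1: ancestral lines that do not branch early.** Fix $0<\delta<t$ and put $\theta:=2/(\gamma(t-\delta))$. For given $f$, let
$$g(y):=\int e^{-\langle\omega,f\rangle}R_{t-\delta}(y,d\omega)=\theta-V_{t-\delta}f(y).$$
We have $V_s\theta=\theta/(1+\gamma\theta s/2)$, so $V_\delta\theta=2/(\gamma t)$. The semigroup property gives
$$\int e^{-\langle\omega,f\rangle}R_t(x,d\omega)=V_\delta\theta-V_\delta(\theta-g)(x)=\sum_{j\ge1}\frac1{j!}\int e^{-\theta M(\omega)}\langle\omega,g\rangle^j\,R_\delta(x,d\omega).$$

As a function of $f$, each term is the Laplace functional of a positive measure. Indeed, $\langle\omega,g\rangle^j$ is that of the $j$-fold convolution of $\int\omega(dy)R_{t-\delta}(y,\cdot)$.

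The term $j=1$ is the derivative of $V_\delta$ at $\theta$ in the direction $g$. Linearising the equation shows that it equals
$$\exp\Big(-\gamma\int_0^\delta V_s\theta\,ds\Big)\,p_\delta*g(x)=(1-\delta/t)^2\,p_\delta*g(x).$$
Consequently $\Lambda_u=\Lambda'_u+\Lambda''_u$, where
$$\Lambda'_u:=(1-\delta/t)^2\int(p_\delta*u)(y)\,R_{t-\delta}(y,\cdot)\,dy$$
and $\Lambda''_u$ is a positive measure. Subtracting total masses shows that $\Lambda''_u$ has mass $2\delta M(u)/(\gamma t^2)$.

**Step 2: proof of (a).** We have $M(u)\le\ell$ and $1/\ell\le M(v)\le\ell$. Hence
$$\Lambda'_u\le C_\delta\Lambda'_v\le C_\delta\Lambda_v,\qquad C_\delta:=\ell^2\max p_\delta/\min p_\delta\ge1.$$
Declare a failure if the Poisson process for $u$ has an atom coming from $\Lambda''_u$, or more than $k$ atoms. Off this event, its law is at most $C_\delta^k\,e^{2\ell/(\gamma t)}$ times the law of the Poisson process for $v$. Therefore
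$$P^0_t(u,A)\le C_\delta^k\,e^{2\ell/(\gamma t)}P^0_t(v,A)+\frac{2\delta\ell}{\gamma t^2}+\frac{2\ell}{\gamma tk}.$$
Taking $\delta$ small and $k$ large proves (a). ∎

### 5.3 Proof of Theorem 2.4

Apply Lemma 3.2, Proposition 5.1(a) and Lemma 3.2 again. Choose each failure level after the preceding constants are known. This gives
$$P_t(u,A)\le C_1P^0_t(u,A)+\tfrac\varepsilon3\le C_1C_2P^0_t(v,A)+\tfrac{2\varepsilon}3\le C_1C_2C_3P_t(v,A)+\varepsilon.$$
If $P_t(v,A)=0$, then $P_t(u,A)\le\varepsilon$ for every $\varepsilon$. This proves (i).

For (ii), let $\delta\le t\wedge1$. By the Markov property, the distance at time $t$ is at most the distance at time $\delta$. By Lemma 3.2 and Proposition 5.1(b), the latter is at most $C\sqrt\delta+C\|u-v\|_1/\delta$. Take $\delta=\|u-v\|_1^{2/3}$ when this is at most $t\wedge1$. Otherwise the claim holds trivially for $C$ large. ∎

## 6 Escape from the transitory domain

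The mass satisfies
$$M_t=M_0+\int_0^t\Gamma(U_s)\,ds+\text{martingale},$$
where $\Gamma(u)=\int b(x,u)dx$ in (W) and $\Gamma(u)=\langle u,r(\cdot,u)\rangle$ otherwise. The bracket of the martingale grows at rate $\gamma\int U_t(1-U_t)dx$ in (W), and at rate $\gamma M_t$ otherwise.

In (W), [H1] and Jensen's inequality give $|\Gamma(u)|\le K\sqrt{m(u)}$. In (B) and (S), [H2] gives $|\Gamma(u)|\le2K(M(u)+\|u\|_2^2)$. By (3.1), in these two models,
$$\mathbb E_u\int_0^t|\Gamma(U_s)|\,ds\le C\big(M(u)\,t+M(u)^2\sqrt t\big),\qquad t\le1. \tag{6.1}$$

### 6.1 Large states: proof of Theorem 4.2(a)

There is nothing to prove in (W). In the other models, [H3] shows that $y(t):=\mathbb E_uM_t$ satisfies $y'\le Ky-\kappa y^2$. Hence $y(t)\le K/\kappa+1/(\kappa t)$ for every $u$. So $M_{s-1}$ is tight, uniformly in $u$ and $s\ge2$. The Markov property at time $s-1$ and (3.2) with $t=1$ conclude. ∎

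### 6.2 Three estimates on the mass

**Lemma 6.1.** *Given $T$ and $\ell$, there is $\delta>0$ such that $\mathbb P_u(m(U_s)\ge\delta)\ge\delta$ for all $u\in\mathcal D_\ell$ and $s\le T$.*

*Proof.* By Lemma 3.2, it suffices to treat the neutral model.

In (W) we have $\int u(1-u)dx\le M(u)(1-M(u))$. Itô's formula then gives
$$\mathbb E^0_um(U_s)\ge\mathbb E^0_u[M_s(1-M_s)]\ge e^{-\gamma s}M_0(1-M_0)\ge e^{-\gamma T}/(2\ell).$$
This suffices because $m\le1$.

In (B) and (S), $\mathbb E^0_uM_s=M_0$ and $\mathbb E^0_uM_s^2=M_0^2+\gamma sM_0\le(1+\gamma T\ell)M_0^2$. The Paley–Zygmund inequality concludes. ∎

**Lemma 6.2.** *There are $a\ge1$ and $0<\varepsilon_0\le1/(8a)$ such that, for $0<\varepsilon\le\varepsilon_0$:*
$$m(u)\le\varepsilon\ \Longrightarrow\ \mathbb P_u(a\varepsilon<\tau)\le1/8, \tag{6.2}$$
$$m(u)=\varepsilon\ \Longrightarrow\ \mathbb P_u\Big(\sup_{t\le a\varepsilon}m(U_t)\ge2\varepsilon\Big)\ge1/4. \tag{6.3}$$

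*Proof.* **Step 1: absorption.** In (W), Lemma 3.2 and Proposition 5.1(c) give
$$\mathbb P_u(a\varepsilon<\tau)\le C(\varepsilon+1/a)+1/16\qquad\text{when }a\varepsilon\le1.$$
We choose $a$ large, then $\varepsilon_0$ small.

In (B) and (S), put $Y_s:=e^{-Ks}M_s$ and $g:=\gamma e^{-K}/2$. On $[0,1]$, $Y$ is a supermartingale with $d\langle Y\rangle_s\ge2gY_s\,ds$. For $t\le1$ and $\eta>0$, Itô's formula shows that
$$\exp\Big(-\frac{Y_s}{\eta+g(t-s)}\Big),\qquad s\le t,$$
is a bounded submartingale. Letting $\eta\to0$ gives $\mathbb P_u(M_t=0)\ge e^{-M(u)/(gt)}$. So (6.2) holds when $a\ge8/g$.

**Step 2: doubling.** In (W) we may assume $M(u)=\varepsilon$, by the symmetry $u\mapsto1-u$, which preserves [H1]. Let $T$ be the time at which $M$ reaches $2\varepsilon$, and let $t=a\varepsilon$.

The mean of $\int_0^{T\wedge t}|\Gamma(U_s)|ds$ is $O(\varepsilon^{3/2})$. This follows from $|\Gamma|\le K\sqrt m$ in (W), and from (6.1) otherwise. After decreasing $\varepsilon_0$, this mean is at most $\varepsilon/4$. Optional stopping gives
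$$\tfrac34\varepsilon\le\mathbb E_uM_{T\wedge t}\le2\varepsilon\big(\mathbb P_u(T\le t)+\mathbb P_u(t<\tau)\big).$$
Now (6.3) follows from (6.2). ∎

Put $\varepsilon_n:=2^{-n}\varepsilon_0$ and $T_n:=\inf\{t:m(U_t)\ge\varepsilon_n\}$.

**Lemma 6.3.** *For every $u\in E^*$, $\mathbb P_u(1<\tau)\le2\,\mathbb P_u(T_0\le1)$.*

*Proof.* Start from a state with $m\ge\varepsilon_n$ and apply (6.3) at most $n$ times. The level $\varepsilon_0$ is reached within time $2a\varepsilon_0\le1/2$ with probability at least $4^{-n}$. Therefore
$$\mathbb P_u(T_n\le1/2)\le4^n\,\mathbb P_u(T_0\le1). \tag{6.4}$$

For $n\ge1$ put $s_n:=na\varepsilon_{n-1}$, so that $\sum_ns_n=4a\varepsilon_0\le1/2$. Applying (6.2) $n$ times gives, for every state $w$,
$$\mathbb P_w(s_n<T_{n-1}\wedge\tau)\le8^{-n}. \tag{6.5}$$

Suppose that $\tau>1$ and $T_0>1/2$. Since $T_n=0$ for large $n$, there is a largest $n\ge1$ with $T_{n-1}>T_n+s_n$. For this $n$ we have $T_n+s_n\le1/2$. So after time $T_n$ the process stays unabsorbed and below $\varepsilon_{n-1}$ for a time $s_n$.

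By the strong Markov property, (6.4) and (6.5),
$$\mathbb P_u(1<\tau,\ T_0>1/2)\le\sum_{n\ge1}8^{-n}\,\mathbb P_u(T_n\le1/2)\le\mathbb P_u(T_0\le1).$$
Adding $\mathbb P_u(T_0\le1/2)$ proves the lemma. ∎

### 6.3 Proof of Theorem 4.2(b) and (c)

**Step 1.** We show that there is $\delta>0$ such that
$$\mathbb P_w(m(U_s)\ge\delta)\ge\delta\qquad\text{whenever }m(w)\ge\varepsilon_0\text{ and }s\le3. \tag{6.6}$$
By the strong Markov property at the first time $m$ equals $\varepsilon_0$, it is enough to treat $m(w)=\varepsilon_0$.

The bounds on $\Gamma$ and Doob's inequality provide $t_1\in(0,1]$, independent of $w$, such that $m\ge\varepsilon_0/2$ throughout $[0,t_1]$ with probability at least $3/4$. This settles the case $s\le t_1$.

By (3.2), or trivially in (W), there is $\ell\ge2/\varepsilon_0$ such that $\|U_{t_1}\|_4\le\ell$ with probability at least $3/4$. Thus $U_{t_1}\in\mathcal D_\ell$ with probability at least $1/2$. Lemma 6.1 settles the case $s>t_1$.

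**Step 2: proof of (b).** By (a) and (6.6), there is $\ell_0$ such that $\mathbb P_w(U_s\in\mathcal D_{\ell_0})\ge\delta/2$ whenever $m(w)\ge\varepsilon_0$ and $s\in[2,3]$. The strong Markov property at $T_0$ and Lemma 6.3 give
$$\mathbb P_u(U_3\in\mathcal D_{\ell_0})\ge\tfrac\delta2\,\mathbb P_u(T_0\le1)\ge\tfrac\delta4\,\mathbb P_u(1<\tau).$$

**Step 3: proof of (c).** Survival has positive probability by Lemma 6.1.

By (a), there is $\ell\ge1/\varepsilon_0$ such that $\|U_2\|_4\le\ell$ with probability at least $1/2$, whatever the initial state. Work on this event. If $m(U_2)\le\varepsilon_0$, then (6.2) gives absorption by time $3$ with conditional probability at least $7/8$. Otherwise $U_2\in\mathcal D_\ell$. Then (2.3), with $u=0$, $A=\{0\}$ and $\varepsilon=1/2$, gives $P_1(U_2,\{0\})\ge1/(2C)$.

Hence $\sup_u\mathbb P_u(3<\tau)<1$, and $\tau$ is almost surely finite. ∎

## 7 Mixing properties and accessibility

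We prove Theorem 4.3. Write $\mathcal D:=\mathcal D_{\ell_0}$, fix $v_0\in\mathcal D$, and put $\zeta:=P_3(v_0,\cdot)$. By Theorem 4.2(b) and (c), $z:=\zeta(\mathcal D)>0$.

By Theorem 2.4(i), each $P_3(u,\cdot)$ has a density $q(u,\cdot)$ with respect to $\zeta$. We choose $q$ jointly measurable, which is possible because the Borel $\sigma$-field of $E$ is countably generated.

**Step 1: the density is rarely small.** By (2.3), there is $C$ such that $\zeta(A)\le CP_3(u,A)+z/16$ for all $u\in\mathcal D$ and all $A$. Put $\eta:=z/(16C)$ and take $A=\{w:q(u,w)<\eta\}$. Since $P_3(u,A)\le\eta$, we obtain
$$\zeta\{w:q(u,w)<\eta\}\le z/8,\qquad u\in\mathcal D. \tag{7.1}$$

**Step 2: a common lower bound.** Let $F$ be the set of $w\in\mathcal D$ such that
$$\zeta\{v\in\mathcal D:q(v,w)<\eta\}\le z/2.$$
By (7.1) and Fubini's theorem, $\zeta(\mathcal D\setminus F)\cdot z/2\le z\cdot z/8$. So $\zeta(F)\ge3z/4$.

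For $u\in\mathcal D$ and $w\in F$,
$$\int_{\mathcal D}q(u,v)\,q(v,w)\,\zeta(dv)\ge\eta^2\Big(z-\frac z8-\frac z2\Big)=\frac38\eta^2z.$$
Thus $P_6(u,\cdot)\ge c_0\nu$, with $\nu:=\zeta(\cdot\mid F)$ and $c_0:=\frac38\eta^2z\,\zeta(F)$. ∎

## 8 Absorption with failures

We prove Theorem 4.4. Put $f_t(u):=\mathbb P_u(t<\tau)$ and $S_t:=\sup_uf_t(u)$. The function $f_t$ vanishes at the absorbing states, and $P_sf_t=f_{t+s}\le f_t$.

**Step 1: the cost of survival.** Since $\nu$ is carried by $\mathcal D_{\ell_0}$, Theorem 4.3 gives
$$\nu(f_{t+6})\ge c_0\,\nu(f_t). \tag{8.1}$$
We fix the failure level $\varepsilon:=c_0/4$, so that failures are rarer than survival.

**Step 2: one attempt at absorption.** By Theorem 4.2(a), choose $\ell\ge\ell_0$ such that $\mathbb P_u(\|U_2\|_4>\ell)\le\varepsilon$ for all $u$. Integrate (2.3), at time $4$, over the level sets of $f_t$. For $\|w\|_4\le\ell$ and $v\in\mathcal D_{\ell_0}$, this gives
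$$P_4f_t(w)\le C\,P_4f_t(v)+\varepsilon S_t\le Cf_t(v)+\varepsilon S_t,$$
where $C$ does not depend on $t$. Average over $v$ with respect to $\nu$, and use $f_{t+6}=P_2P_4f_t$. We obtain
$$S_{t+6}\le C\,\nu(f_t)+2\varepsilon S_t. \tag{8.2}$$

**Step 3: iteration.** By (8.1) and (8.2), the ratio $R_t:=S_t/\nu(f_t)$ satisfies
$$R_{t+6}\le C/c_0+R_t/2.$$
For $t\le6$ we have $R_t\le1/\nu(f_6)\le1/c_0$. Hence $R_t\le(1+2C)/c_0$ for all $t\ge0$, which is (A2). ∎
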